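# The $q$-Laguerre recurrences whose moments factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simion and Stanton found three specializations of their octabasic Laguerre polynomials whose moments are $q$-factorials. We show that there are no others, even among all $q$-analogues of the Laguerre recurrence with nonnegative integer coefficients, and even if the moments are only required to be products of cyclotomic polynomials. This determines the Mahonian statistics in an infinite-dimensional family.

## 1. Introduction

The Laguerre polynomials $L_n^0(x)$ have moments $n!$, and weighted versions of their recurrence count permutations by many statistics at once. The octabasic polynomials of Simion and Stanton [Si-St1], [Si-St2] have ten parameters. Larger families were given by Randrianarivony [R], Blitvić and Steingrímsson [Bl-S], and Sokal and Zeng [So-Z], the last with infinitely many parameters. Three specializations in [Si-St1] have moments equal to $n!_q$ up to a power of $q$, and so give Mahonian statistics (see also [deM-V]). That paper ends by observing that its authors had found no other case in which the moments factor.

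The purpose of this paper is to prove that no other case exists. Theorem 1 covers every deformation of the Laguerre recurrence with nonnegative integer coefficients, in any number of variables, and every factorization into products and quotients of $q$-integers. Theorems 2 and 3 turn the Mahonian theorems of [Si-St1] into complete classifications, and Theorem 4 treats $L_n^\alpha(x)$. The closest earlier classifications are those of Babson and Steingrímsson [B-S1], [B-S2] for combinations of short patterns, and of Kasraoui [K] for maj-inv statistics. They concern other families, and they assume the Mahonian distribution, whereas in Theorem 1 it is a conclusion.

Let $\Phi_d$ be the $d$th cyclotomic polynomial, and put
$$[n]_{r,s}=r^{n-1}+r^{n-2}s+\dots+s^{n-1},\qquad [n]=[n]_{1,q},\qquad n!_q=[1][2]\cdots[n].$$
A *positive polynomial* is a finite sum $f=\sum f_xq^x$ with real exponents and nonnegative integer coefficients. Rationally independent exponents play the role of independent variables. The *mass* of $f$ is $f(1)$, and its *width* is the difference of its extreme exponents. It is *symmetric*, with center $c/2$, if $f_x=f_{c-x}$ for all $x$. Inequalities between polynomials are coefficientwise. We write $(c_0,c_1,\dots)_e$ for $q^e(c_0+c_1q+\cdots)$, and omit $e$ when it does not matter.

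## 2. The recurrences and their moments

Consider the monic polynomials defined by
$$p_{n+1}(x)=(x-b_n)p_n(x)-\lambda_np_{n-1}(x). \tag{2.1}$$
They are orthogonal for a linear functional $\mathcal L$ with $\mathcal L(1)=1$ and $\mathcal L(x^np_n)=\lambda_1\cdots\lambda_n$ [C]. The moment $\mu_n=\mathcal L(x^n)$ is the total weight of the Motzkin paths of length $n$, where a horizontal step at level $h$ has weight $b_h$ and a step down from level $h$ has weight $\lambda_h$ [Fl], [V]. Separating the highest path from the others gives
$$\mu_n=K_n+W_nX_n,\qquad (W_n,X_n)=\begin{cases}(\lambda_1\cdots\lambda_{m-1},\ \lambda_m),& n=2m,\\ (\lambda_1\cdots\lambda_m,\ b_m),& n=2m+1.\end{cases}\tag{2.2}$$
Here $K_n$ and $W_n$ depend only on $X_1,\dots,X_{n-1}$, or equivalently on $\mu_1,\dots,\mu_{n-1}$.

**Definition 1.** A *Laguerre system* is a recurrence (2.1) in which $b_n$ and $\lambda_n$ are positive polynomials of masses $2n+1$ and $n^2$. Two systems are *equivalent* if they are related by a substitution $q\to q^\tau$, $\tau\ne0$, and a rescaling $(b_n,\lambda_n)\to(q^db_n,q^{2d}\lambda_n)$.

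For example, the octabasic polynomials have
$$b_n=a[n+1]_{r,s}+b[n]_{t,u},\qquad \lambda_n=ab[n]_{p,p'}[n]_{v,w}. \tag{2.3}$$
This is a Laguerre system when the ten parameters are powers of $q$. The same holds for the continued fraction of [Bl-S] and for the master continued fractions for permutations in [So-Z].

A larger source of examples is the following. Split $\sigma\in S_n$ into maximal increasing runs. As in [Si-St1], a letter is a *singleton* if it forms a run by itself. Otherwise it is an *opener*, *continuator* or *closer*, according as it is first, interior or last in its run. Let $lsg(i)$ and $rsg(i)$ count the runs strictly to the left, and strictly to the right, of $i$ that contain both a smaller and a larger letter. For an arbitrary real function $F$, define the *local statistic*
$$st_F(\sigma)=\sum_{i=1}^nF\big(\text{class of }i,\ lsg(i),\ rsg(i)\big).$$

**Proposition 1.** *The sum $\sum_{\sigma\in S_n}q^{st_F(\sigma)}$ is the $n$th moment of the Laguerre system*
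$$\begin{aligned}b_h&=\sum_{j+k=h}q^{F(sing,j,k)}+\sum_{j+k=h-1}q^{F(cont,j,k)},\\ \lambda_h&=\sum_{j+k=h-1}q^{F(op,j,k)}\ \cdot\sum_{j+k=h-1}q^{F(clos,j,k)}.\end{aligned}\tag{2.4}$$

*Proof.* We use the bijection of [F-V] and [Si-St1]. Put $\infty$ in front of $\sigma$, and form a word $w_i$ by replacing each maximal block of letters greater than $i$ by a slot $\diamond$. Number the slots of $w_{i-1}$ as $0,\dots,h$. To obtain $w_i$, one slot is replaced by $\diamond i\diamond$, $\diamond i$, $i\diamond$ or $i$, according as $i$ is an opener, singleton, continuator or closer. The last two replacements are forbidden in slot $0$. Permutations correspond bijectively to the sequences of $n$ replacements that begin and end with $h=0$.

The runs counted by $lsg(i)$ and $rsg(i)$ correspond to the ascents leading into slots $1,\dots,h$, other than an ascent into $i$ itself. So slot $j$ gives $(lsg(i),rsg(i))=(j,h-j)$ for the first two replacements, and $(j-1,h-j)$ for the last two. These are the step weights (2.4). ∎

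**Definition 2.** A positive polynomial is *cyclotomic* if it equals $Cq^e\prod_i\Phi_{d_i}(q^{a_i})$ for a positive integer $C$, integers $d_i\ge2$, and real numbers $e,a_i$.

For ordinary polynomials these are the cyclotomic generating functions of [Bi-Sw], that is, the quotients of products of $q$-integers, up to a factor $Cq^e$. A cyclotomic polynomial is symmetric. Its positive divisors are cyclotomic, by unique factorization in the Laurent polynomial ring generated by the finitely many powers of $q$ involved.

Three Laguerre systems with cyclotomic moments are known. For $n\geq1$ their moments are as shown:
$$\begin{array}{llll}
\text{(L)}& b_n=2n+1,&\lambda_n=n^2,&\mu_n=n!,\\
\text{(I)}& b_n=q^n[n+1]+q^n[n],&\lambda_n=q^{2n-1}[n]^2,&\mu_n=n!_q,\\
\text{(II)}& b_n=q^{n+1}[n+1]+q^{n-1}[n],&\lambda_n=q^{2n-1}[n]^2,&\mu_n=q\,n!_q.
\end{array}$$
The moments of (I) and (II) are found in [Si-St1, §3]. The first and third specializations there are equivalent to (I), and the second is (II). Our main result, proved in §3 and §4, is that this list is complete.

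**Theorem 1.** *A Laguerre system whose moments are all cyclotomic is equivalent to* (L), (I) *or* (II). *If $\mu_2$ has nonzero width, it is enough to assume that $\mu_3,\dots,\mu_6$ are cyclotomic and the later moments are symmetric.*

## 3. The first six moments

We first dispose of deformations of (L).

**Lemma 1.** *Let $n\ge4$. If $\mu_k=k!$ for $k<n$ and $\mu_n$ is cyclotomic, then $\mu_n=n!$.*

*Proof.* In (2.2), $K_n$ is a constant and $W_nX_n$ has mass $n!/\binom{2m}m<n!/2$. So $\mu_n(e^{i\theta})\neq0$ for real $\theta$, and every $a_i$ in Definition 2 is $0$. ∎

**Proposition 2.** (a) *If $\mu_3,\mu_4,\mu_5$ are cyclotomic, then up to equivalence $\mu_1,\dots,\mu_5$ are those of* (L), (I), (II), *or one of the seven cases in Table 3.*

(b) *In those seven cases $\mu_6$ is not cyclotomic.*

We may assume that all exponents are rational. Indeed, applying a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ to the exponents preserves Laguerre systems and cyclotomic polynomials. The conclusion of (a) says that the exponents of $b_0,\lambda_1,b_1,\lambda_2,b_2$ satisfy one of finitely many homogeneous rational linear systems. If each system had a violated equation, we could choose the map so that all these equations remain violated. A map fixing $\mathbb Q$ gives the reduction for (b), and shows that the $a_i$ may be taken rational.

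We need four elementary facts about a cyclotomic $f$ with rational exponents. In the last two, $f=K+B$, where $K$ and $B$ are positive and $K$ has integer exponents.

**(C1)** If $q=z^N$ makes the exponents integral, then $f=Cz^e\prod\Phi_d(z)$ with all $d\geq2$. The extreme coefficient $C$ is the gcd of the coefficients. Also $\Phi_d(1)=\ell$ if $d$ is a power of a prime $\ell$, and $\Phi_d(1)=1$ otherwise.

**(C2)** Shift $f$ to have lowest exponent $0$, and write $qf'/f=\sum\rho_xq^x$. Then $|\rho_x|$ is at most the width of $f$. This is because $-N\rho_x$ is a power sum of the reciprocal zeros in $z$.

**(C3)** Let $x_0$ be the midpoint of the extreme exponents of $K$, and put
$$R_K(\theta)=\sum_xK_x\cos\big(\min(\pi,|x-x_0|\theta)\big).$$
Then $|f(e^{i\varphi})|\ge R_K(\theta)-B(1)$ for $|\varphi|\le\theta$.

**(C4)** If $f$ has center $c/2$, the masses of $K$ strictly to the left and right of $c/2$ differ by at most $B(1)$. Moreover $f_x\ge\max(K_x,K_{c-x})$, so $c$ is an integer if $K(1)>B(1)$.

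The next lemma prevents new denominators from entering the exponents.

**Lemma 2.** *Let $f=K+\Lambda B$ be cyclotomic, where $K,\Lambda,B$ are positive, $K$ and $\Lambda$ have integer exponents, and $B$ has rational exponents. Suppose that the masses of $K,\Lambda,B$ are either*

(i) $22,1,2$, *or*

(ii) $100,4,5$, *with* $R_K(2\pi/11)>20$.

*Then $B$ has integer exponents.*

*Proof.* Let $N$ be the least common denominator of the exponents of $B$, put $q=z^N$, and suppose that a prime $\ell$ divides $N$. Let $m_j$ be the mass of $f$ on the powers $z^x$ with $x\equiv j\pmod\ell$. Then $\frac56f(1)\le m_0<f(1)$. It follows that $\Phi_\ell(z)\nmid f$, and by symmetry that $m_j=m_{-j}$.

By (C1), the power of $\ell$ in $f(1)$ comes from $C$ and from factors $\Phi_{\ell^i}(z)$ with $i\ge2$. These are polynomials in $z^\ell$. Hence this power of $\ell$ divides every $m_j$.

Let $\zeta$ be a primitive $\ell$th root of unity. For $d\neq1,\ell$, the number $\Phi_d(\zeta)$ is a unit of $\mathbb Z[\zeta]$, unless $d/\ell$ is a power of a prime $\ell'$, when it is $\ell'$ times a unit. So $f(\zeta)=g\varepsilon$ with $g$ a positive integer and $\varepsilon$ a unit. The conjugates of $f(\zeta)$ are real and lie in $[\frac23f(1),f(1)]$, as does their geometric mean $g$. Thus every conjugate of $\varepsilon-1$ has modulus at most $\frac12$, which forces $\varepsilon=1$. Therefore
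$$m_1=\dots=m_{\ell-1}=m>0,\qquad g=f(1)-\ell m.$$

In case (i), $(\ell-1)m\le2$. But $8\mid m$ if $\ell=2$, and $3\mid m$ if $\ell=3$, a contradiction.

In case (ii), $(\ell-1)m\le20$ and $4\mid m$. This excludes $\ell\geq7$. It also excludes $\ell=3,5$, for which $\ell\mid m$. So $\ell=2$, $m\in\{8,16\}$, and $g\in\{104,88\}$. Then $f$ has a factor $\Phi_{2\cdot13^i}(z)$ or $\Phi_{2\cdot11^i}(z)$. At its zeros, $q=z^N$ runs over all primitive roots of unity of some order $13^k$ or $11^k$, $k\ge0$. One of these is $e^{i\varphi}$ with $|\varphi|\le2\pi/11$. There $|K|>20\ge|\Lambda B|$, a contradiction. ∎

*Proof of Proposition 2.* Rescale so that $b_0=1$, and put $T=1+b_1$ and $\Lambda=\lambda_1\lambda_2$. Cutting Motzkin paths in the middle gives
$$\begin{aligned}
&\mu_2=1+\lambda_1, &&\mu_3=\mu_2+\lambda_1T,\\
&\mu_4=K_4+\Lambda, &&K_4=\mu_2^2+\lambda_1T^2,\\
&\mu_5=K_5+\Lambda b_2, &&K_5=\mu_2\mu_3+T(\mu_4-\mu_3+\Lambda),\\
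&\mu_6=K_6+\Lambda\lambda_3,\quad &&K_6=\mu_3^2+(\mu_4-\mu_3)^2/\lambda_1+\Lambda(T+b_2)^2.
\end{aligned}\tag{3.1}$$
All the tables below are computed from (3.1).

*The third moment.* Since $\mu_3\ge1+2\lambda_1$, some coefficient of $\mu_3$ exceeds $1$. If the extreme coefficients are $1$, then by symmetry $\mu_3$ is, after a substitution and a shift,
$$1+2q+2q^h+q^{h+1}\quad(h\ge1)\qquad\text{or}\qquad 1+q+2q^h+q^{2h-1}+q^{2h}\quad(h>1).$$
For the first, $\rho_h=2h-(-2)^h$ if $h$ is an integer, and $\rho_h=2h$ otherwise. For the second, if $h\ne2$, then $\rho_{h+1}$ is within $1$ of $-2(h+1)$. In both cases (C2) forces $h=2$.

If the extreme coefficients exceed $1$, they divide all the others by (C1). So, after a substitution, $\mu_3$ is one of
$$(1,2,2,1),\quad(1,1,2,1,1),\quad(2,2,2),\quad(3,3),\quad(6).$$
The last leads to (L) by Lemma 1. Up to $q\to1/q$, there are ten ways to place $1+2\lambda_1$ inside the others. They are the rows of Table 1.

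*The fourth moment.* In each row (C4) leaves at most two possible centers for $\mu_4$. The last column lists all symmetric polynomials of mass $24$ that dominate $K_4$. Here "pair" means two further powers of $q$, placed symmetrically.

**Table 1**

| | $\lambda_1$ | $\mu_3$ | $K_4$ | symmetric $\mu_4$ |
|---|---|---|---|---|
|1|$q$|$(1,2,2,1)_0$|$(1,3,5,6,4,1)_0$|$(1,3,5,6,5,3,1)_0$; $\ (1,4,6,6,4,1)_0+$ pair|
|2|$q$|$(1,2,2,1)_{-1}$|$(1,2,3,5,5,3,1)_{-3}$|$(1,3,5,6,5,3,1)_{-3}$; $\ (1,2,3,5,5,3,2,1)_{-3}+$ pair|
|3|$q^2$|$(1,1,2,1,1)_0$|$(2,2,5,4,4,2,1)_0$|$(1,2,4,5,5,4,2,1)_{-1}$; $\ (2,2,5,4,5,2,2)_0+$ pair|
|4|$q$|$(2,2,2)_0$|$(1,3,7,5,4)_{-1}$|$(1,4,7,7,4,1)_{-1}$|
|5|$q$|$(1,1,2,1,1)_{-1}$|$(1,0,2,3,5,3,3,2,1)$|$(1,2,3,3,6,3,3,2,1)$; $\ (1,1,2,3,5,5,3,2,1,1)$|
|6|$q$|$(2,2,2)_{-1}$|$(4,4,5,3,3,1)$|$(1,4,4,6,4,4,1)$|
|7|$q^2$|$(2,2,2)_0$|$(1,4,7,4,3,0,1)$|$(1,0,3,4,8,4,3,0,1)$|
|8|$q$|$(3,3)_0$|$(4,9,6,1)$|$(1,6,10,6,1)$|
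|9|$1$|$(3,3)_0$|$(5,6,9)$|$(9,6,9)$|
|10|$q^2$|$(1,2,2,1)_0$|$(5,4,7,2,2)$|none|

The five candidates in rows 5–8 violate (C2), with $\rho_4=14$, $\rho_6=-24$, $\rho_2=-8$, $\rho_3=12$ and $\rho_1=6$ respectively. Row 9 violates (C1).

Now let $\mu_4=A+\text{pair}$ in row 1, 2 or 3. By Lemma 2 the exponents are integers. Since $R_A(\pi/3)\ge3$, there is no factor $\Phi_d$ with $d\ge6$, by (C3). Put
$$\mathcal U=\{2,\ 1+q,\ 1+q^2\},\qquad\mathcal V=\{3,\ [3]\}.$$
By (C1), $\mu_4$ is a power of $q$ times three factors from $\mathcal U$ and one from $\mathcal V$. The products of width at least $5$ are
$$\begin{gathered}(1,4,7,7,4,1),\quad(2,4,6,6,4,2),\quad(1,2,4,5,5,4,2,1),\quad(2,2,6,4,6,2,2),\\(1,3,5,6,5,3,1),\quad(1,1,4,3,6,3,4,1,1),\quad(3,3,6,6,3,3),\quad(3,0,9,0,9,0,3).\end{gathered}$$
Those that can dominate $A$ are the first and second in row 1, the third in row 2, and the fourth in row 3. Eight cases remain.

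**Table 2**

| case | $\Lambda=\mu_4-K_4$ | $K_5$ |
|---|---|---|
|1a|$(1,2,1)_4$|$\Lambda\cdot(1,2,4,5,6,5,2)_{-4}$|
|1b|$(1,2,1)_1$|$\Lambda\cdot(1,4,8,7,4,1)_{-1}$|
|1c|$(1,1,1,0,0,1)_0$|$(3,10,17,21,20,16,10,3)_0$|
|2a|$(1,2,1)_{-2}$|$\Lambda\cdot(1,3,4,5,5,4,2,1)_{-3}$|
|2b|$(1,0,0,1,1,1)_{-1}$|$(1,3,7,10,13,17,17,15,10,5,2)_{-5}$|
|3a|$(1,0,2,0,1)_{-1}$|$\Lambda\cdot(2,3,5,6,5,3,1)_{-1}$|
|3b|$(1,0,2,0,1)_2$|$\Lambda\cdot(1,3,6,7,5,3)_{-3}$|
|4|$(1,0,2,0,1)_0$|$(1,4,12,22,25,22,10,4)_{-2}$|

*The fifth moment.* Each $K=K_5$ in Table 2 has $\sum K_x(x-x_0)^2\le486$, so
$$R_K(2\pi/11)\ge100-243(2\pi/11)^2>20.$$
By Lemma 2 and (C3), $\mu_5$ has integer exponents and no factor $\Phi_d$ with $d\ge11$. Since $5\mid120$, either $5$ or $\Phi_5$ divides $\mu_5$. In the five cases where $K_5$ is displayed as $\Lambda H$, put $f=\mu_5/\Lambda=H+b_2$. This is cyclotomic, of mass $30$.

Suppose first that $5\mid\mu_5$.

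- If $K_5=\Lambda H$, then $5\mid f$. But rounding the coefficients of $H$ up to multiples of $5$ gives mass $40$.
- In case 2b, rounding up $K_5$ gives mass $120$, and the result is not symmetric.
- In case 1c, rounding and symmetry give $\mu_5=5\,(1,2,4,5,5,4,2,1)_0$. Then $\Lambda b_2=(2,0,3,\dots)$, which is impossible because $\Lambda=1+q+\cdots$.
- In case 4, $|\mu_5(i)|=|K_5(i)|=4$, which is impossible.

Hence $\Phi_5\mid\mu_5$. Each residue class of exponents modulo $5$ therefore has mass $24$ in $\mu_5$, and mass $6$ in $f$. This excludes 1b, 3b and 4. Next set $q=4$ in case 1c, and $q=3$ in case 2b. Modulo $11$, both $\Phi_5$ and $\Lambda$ vanish while $K_5$ does not, so these cases are excluded too.

In cases 1a, 2a and 3a we have $R_H(\pi/4)>8$. So $f$ has no factor $\Phi_d$ with $d\geq8$, and $|f(e^{i\pi/4})|>3$. Thus $f=q^eUV[5]\Phi_6^j$ with $U\in\mathcal U$, $V\in\mathcal V$, and
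$$3<6(\sqrt2+1)(\sqrt2-1)^j.$$
This gives $j\le1$, and leaves twelve possibilities:
$$\begin{array}{ll}
(6,6,6,6,6),&(6,0,6,6,6,0,6),\\
(3,6,6,6,6,3),&(3,3,3,6,6,3,3,3),\\
(3,3,6,6,6,3,3),&(3,0,6,3,6,3,6,0,3),\\
(2,4,6,6,6,4,2),&(2,2,4,4,6,4,4,2,2),\\
(1,3,5,6,6,5,3,1),&(1,2,3,4,5,5,4,3,2,1),\\
(1,2,4,5,6,5,4,2,1),\quad&(1,1,3,3,5,4,5,3,3,1,1).
\end{array}$$
There are nine ways in all to shift one of these so that $f\ge H$. Case 1a with $b_2=(2,2,1)_2$ gives the first five moments of (I). Case 2a with $b_2=(1,1,1,1,1)_{-4}$ gives those of (II), up to equivalence. The other seven are in Table 3. This proves (a).

*The sixth moment.* By (3.1), $K_6/\Lambda=P+(T+b_2)^2$, where
$$\begin{array}{lll}
\text{1a:}&T=(1,2,1)_0,&P=(1,3,7,12,17,19,16,10,4,1)_{-4},\\
\text{2a:}&T=(1,1,1,1)_{-2},&P=(1,4,8,12,14,15,14,11,7,3,1)_{-5},\\
\text{3a:}&T=(1,1,1,1)_{-1},&P=(1,2,5,8,13,16,17,14,9,4,1)_{-3}.
\end{array}$$
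Each $K_6/\Lambda$ has mass $171$. The last column of Table 3 gives the masses to the left and right of the underlined entry.

**Table 3**

| case | exponents of $b_2$ | $K_6/\Lambda$ | masses |
|---|---|---|---|
|1a|$-3,-2,-1,2,3$|$(1,2,4,7,14,22,28,\underline{29},26,20,12,5,1)$|78, 64|
|2a|$-1,0,1,2,3$|$(1,5,12,20,26,\underline{29},28,23,15,8,3,1)$|64, 78|
|2a|$-4,-3,3,4,5$|$(1,2,3,5,9,14,17,20,\underline{22},22,18,13,9,5,3,2,3,2,1)$|71, 78|
|3a|$-2,-1,0,0,1$|$(1,5,12,21,27,\underline{29},26,21,15,9,4,1)$|66, 76|
|3a|$0,1,3,4,5$|$(1,3,9,16,23,26,\underline{27},25,19,11,5,3,2,1)$|78, 66|
|3a|$-1,1,3,5,5$|$(1,6,9,17,21,26,\underline{23},27,15,13,5,4,0,4)$|80, 68|
|3a|$-2,0,4,5,6$|$(1,3,7,11,16,19,23,\underline{23},23,17,12,5,3,2,3,2,1)$|80, 68|

If $\mu_6$ is cyclotomic, so is $K_6/\Lambda+\lambda_3$, and $\lambda_3(1)=9$. At any center other than the underlined entry, the two side masses differ by at least $91-80=11$. So by (C4) the center is the underlined entry, and only the third row is possible. There the inequality in (C4) accounts for all nine terms of $\lambda_3$, and gives
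$$\mu_6/\Lambda=(1,2,3,2,3,5,9,14,18,22,22,22,18,14,9,5,3,2,3,2,1).$$
This has width $20$, but $\rho_1,\dots,\rho_7=2,2,-4,10,7,2,37$, contrary to (C2). ∎

## 4. The higher moments

From the sixth moment on, symmetry alone determines the next recurrence coefficient. We use the following observation. If $G$ is positive and $\tau\neq0$, then
$$\text{the positive and negative parts of }(1-q^\tau)G\text{ each have mass at least }\max_xG_x. \tag{4.1}$$
To see this, sum the coefficients along a progression of step $\tau$, on either side of a largest coefficient of $G$.

**Proposition 3.** *Let $n\ge6$. Suppose that a Laguerre system has the same first $n-1$ moments as* (I) *or* (II), *and that its $n$th moment is symmetric. Then it has the same $n$th moment.*

*Proof.* Let $\mu_n$, $W=W_n$ and $X=X_n$ belong to (I) or (II), and let $\mu_n'$ and $X'$ belong to the given system. Put $G=\mu_n/W$ and $m=\lfloor n/2\rfloor$. Up to a power of $q$,
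$$G={2m\brack m}_qY,\qquad Y=[m]^2\ \ (n\text{ even}),\qquad Y=[2m+1]\ \ (n\text{ odd}).$$
Note that $Y(1)=X(1)$. We claim that $\max G_x>2X(1)$. For $m\ge4$ this holds because $G$ has at most $(m+1)^2$ terms and $\binom{2m}m>2(m+1)^2$. For $m=3$ the Gaussian coefficient is $(1,1,2,3,3,3,3,2,1,1)$, and the two inequalities are $26>18$ and $17>14$.

Let $D=X'-X$. Then $G+D=\mu_n'/W$ is symmetric, say with center $c/2$. If $G$ has center $c_0/2$, then
$$(1-q^{c-c_0})G=q^cD(1/q)-D(q).$$
The positive part of the right side has mass at most $2X(1)$. So $c=c_0$ by (4.1), and $D$ is symmetric about the center of $G$.

Measure exponents from the lowest one in $G$. For even $n$, the center is $m^2/2+m-1$, and the exponents of $X$ are at least $m^2-1$. For odd $n$, the center is $m^2/2+m$, and the exponents of $X$ are at least $m^2+m-2$. Since $m\ge3$, all of $X$ lies strictly to the right of the center. So $D$ has no negative coefficient at or to the left of the center, and by symmetry it has none at all. As $D(1)=0$, we get $D=0$. ∎

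*Proof of Theorem 1.* By Proposition 2 we may assume that the first five moments are those of (L), (I) or (II). Now use induction, with Lemma 1 in the first case and Proposition 3 in the others. The first case does not occur if $\mu_2$ has nonzero width. ∎

## 5. The specializations

Call a statistic *Mahonian up to shifts* if its generating function on $S_n$ is $q^{e_n}n!_q$ for every $n\ge1$, with arbitrary real $e_n$. For such a statistic $\mu_2$ has width $1$, so the substitution in Definition 1 must have $\tau=\pm1$. Theorem 1 and Proposition 1 therefore give the following.

**Theorem 2.** *A local statistic $st_F$ is Mahonian up to shifts if and only if, after replacing $F$ by $\pm F+d$ for some constant $d$, the system* (2.4) *is* (I) *or* (II). *A local statistic whose generating function on every $S_n$ is cyclotomic is a real multiple of one of these, or is constant on every $S_n$.*

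The solutions can be read off level by level. The $2h+1$ values of $F$ occurring in $b_h$ are the exponents of $b_h$ in (I) or (II), assigned to singletons and continuators in any order. The values on openers and closers are the faces of two $h$-sided dice whose sum has generating function $q^{2h-1}[h]^2$.

Finding such dice is Sicherman's problem, studied in [G-R]. For prime $h$, both dice are shifts of $[h]$, because $[h]$ is irreducible. For $h=jk$ one may also use $[j][k]$ and $[j]_{1,q^k}[k]_{1,q^j}$.

For example, [Si-St1, Theorem 2] takes $F=2j+k$ on openers and singletons, and $F=2j+k+1$ on the other classes. When $j+k=3$, change the opener values $3,4,5,6$ to $3,4,4,5$, and the closer values $4,5,6,7$ to $4,6,6,8$. The statistic remains Mahonian.

For the octabasic polynomials, divisibility alone already forces the known answer.

**Theorem 3.** *Let the ten parameters in* (2.3) *be real powers of $q$. The following are equivalent.*

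1. *$\mu_3,\mu_4,\mu_5$ are cyclotomic.*
2. *All the moments are cyclotomic.*
3. *For every $n$, $\mu_{n+1}/\mu_n$ is a finite rational linear combination of powers of $q$.*
4. *For some powers $y,g$ of $q$,*
$$b/a=y^{\pm1},\quad\{r,s\}=\{t,u\}=\{y,y^2\},\quad\{p,p'\}=\{gy,gy^2\},\quad\{v,w\}=\{y/g,y^2/g\}.$$

*Proof.* The parameters in (4) give (L), (I) or (II) up to equivalence, so (4) implies (3).

Assume (3). The product $\lambda_1\cdots\lambda_n=\mathcal L(x^np_n)$ is a combination of $\mu_n,\dots,\mu_{2n}$, so it is divisible by $\mu_n$. Every $\lambda_k$ in (2.3) is cyclotomic, and hence so is $\mu_n$. This gives (2), and therefore (1).

Assume (1), and apply Proposition 2(a) with $a=1$. Since $b_1=r+s+\lambda_1$, in cases 1a, 2a and 3a the pair $\{r,s\}$ is $\{q,q^2\}$, $\{q^{-1},q^{-2}\}$ and $\{q,q^{-1}\}$ respectively. The necessary inequality $b_2\ge[3]_{r,s}$ fails in every row of Table 3. So $b_0,\lambda_1,b_1,\lambda_2,b_2$ are those of (L), (I) or (II), up to equivalence. They determine in turn $a$, $b$, $r+s$, $(p+p')(v+w)$ and $t+u$, and (4) follows. ∎

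The fifth moment is needed in (1), because $t$ and $u$ occur in no earlier moment. The factor $g$ does not change the statistic, by [Si-St1, (3.5)]. So consider the real linear combinations of the number of runs and the eight statistics of [Si-St1]. Up to sign and shifts, the Mahonian ones are exactly the 16 versions of Theorem 2 and the 16 versions of Theorem 3 in that paper.

The proof that (3) implies (2) used only that the $\lambda_n$ are cyclotomic. Hence divisibility forces (L), (I) or (II) in the family of [Bl-S] as well.

## 6. The "odd" polynomials

The "odd" polynomials of [Si-St1, §4] are analogues of $L_n^1(x)$. We consider $L_n^\alpha(x)$ for any positive integer $\alpha$, and put $M_n=[\alpha+1][\alpha+2]\cdots[\alpha+n]$. The rescaled little $q$-Jacobi polynomials with
$$b_n=q^n[n+\alpha+1]+q^{n+\alpha}[n],\qquad\lambda_n=q^{2n+\alpha-1}[n][n+\alpha]\tag{6.1}$$
have moments $M_n$. The rescaled $q$-Laguerre polynomials of [M] have moments $q^{-\binom n2}M_n$. Both facts are recorded in [Si-St1, §3]. The next theorem shows that (II) has no analogue here.

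**Theorem 4.** *Let $\alpha$ be a positive integer, and let $b_n,\lambda_n$ be positive polynomials. If $\mu_n=q^{e_n}M_n$ for all $n\geq1$, then either $e_n=ne_1$ for all $n$, or $e_n=ne_1-\binom n2$ for all $n$.*

*Proof.* Rescale so that $e_1=0$. Replacing $q$ by $1/q$ and rescaling changes $e_n$ to $-e_n-\binom n2$. The inequality $\mu_2\ge\mu_1^2$ gives $e_2\in\{0,-1\}$, so we may assume $e_2=0$. Then $b_0=[\alpha+1]$ and $\lambda_1=q^{\alpha+1}[\alpha+1]$.

Next, $\mu_3\ge b_0^3+2b_0\lambda_1\ge1+2q^{3\alpha+1}$, while $M_3$ is monic of degree $3\alpha+3$. Hence $e_3\in\{0,-1\}$. If $e_3=-1$, then
$$\lambda_1(b_0+b_1)=\mu_3-b_0\mu_2=[\alpha+1][\alpha+2](q^{-1}+q^{\alpha+1}).$$
So $\lambda_1(b_0+b_1)^2$ has width $5\alpha+6$. But it is dominated by $\mu_4$, which has width $4\alpha+6$. Since $\alpha>0$, we conclude that $e_3=0$.

Now let $n\ge4$ and suppose $e_k=0$ for $k<n$. Let $W,X$ be given by (2.2) for (6.1), let $X'$ belong to the given system, and put $G=M_n/W$. Then
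$$(q^{e_n}-1)G=X'-X.$$
Up to a power of $q$ we have $G={2m+\alpha\brack m}_qY$, where $Y=[m][m+\alpha]$ for even $n$ and $Y=[2m+\alpha+1]$ for odd $n$. Again $Y(1)=X(1)$.

The degree $\delta$ of $Y$ satisfies $2\le\delta\le m(m+\alpha)$. In the Gaussian coefficient, each of $1,q,\dots,q^\delta$ occurs at least once, and $q^2$ occurs twice. So the coefficient of $q^\delta$ in the product exceeds $X(1)$. The negative part of $X'-X$ has mass at most $X(1)$, and (4.1) gives $e_n=0$. ∎

Finally, we note two questions that are not settled here. We have not classified the systems with cyclotomic moments when $\alpha\geq1$. Nor have we classified the Laguerre systems with $\mu_n\mid\mu_{n+1}$ when the $\lambda_n$ are not cyclotomic. The second list is longer than that of Theorem 1, since it includes the known joint distribution $\prod_{k=0}^{n-1}(y+q[k])$ of records and inversions.
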